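\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\GreedyFuture}{\textsc{GreedyFuture}\xspace}
\newcommand{\GreedyASS}{\textsc{GreedyASS}\xspace}
\newcommand{\Floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The Access Lemma for Greedy Binary Search Trees by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  In 2011, Fox proved that the greedy binary search tree algorithm
  \GreedyFuture satisfies an access lemma like that of splay trees. We give a
  two-paragraph proof of his lemma. It rests on one observation: in any search
  and for any integer~$k$, at most four accessed elements have old rank at
  most~$k$ and new rank at least~$k$. The proof needs no induction, no
  telescoping along the search path, and no separate treatment of the two
  sides of the search. It uses Fox's potential function unchanged, and it
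  lowers both of his constants, $5$ and~$6$, to~$4$.
\end{abstract}

\section{Introduction}

Can an online binary search tree (BST) serve every search sequence within a
constant factor of the best offline cost? Sleator and Tarjan conjectured that
splay trees can~\cite{ST}. Their main evidence was the \emph{access lemma}, a
weighted bound on the amortized cost of one search that yields the balance,
static optimality, static finger, and working set theorems.

\subsection{Greed and Geometry}

The other leading candidate is \GreedyFuture, due to Lucas~\cite{Lucas} and
Munro~\cite{Munro}. Its definition refers to future searches, but Demaine
et~al.\ recast it as an online rule for placing points in the plane~\cite{DHIKP}.
Fox used this geometric form to prove an access lemma, and he also proved a
sequential access theorem~\cite{Fox}. He reports that Iacono and
P\u{a}tra\c{s}cu had found a similar access lemma without publishing it. Goyal
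and Gupta independently obtained the $O(\log n)$ amortized bound~\cite{GG}.
Later results include the weighted dynamic finger bound~\cite{IL} and, in recent
preprints, competitive ratios of $2^{O(\sqrt{\log\log n})}$~\cite{GPSW} and
$O(\log\log n)$~\cite{Lew1}.

\subsection{Our Contributions}

We give a new proof of Fox's access lemma, for the same potential and for
arbitrary positive weights. In his notation, the bound improves from
\[
  5+6\Floor{\lg W}-6r(s_i,i-1)
  \qquad\text{to}\qquad
  4+4\Floor{\lg W}-4r(s_i,i-1).
\]
An accessed element whose rank moves from~$r$ to~$r'$ contributes $1+r'-r$ to
the amortized cost, and this is at most the number of integers~$k$ with
$r\le k\le r'$. We sum over~$k$ instead of over the accessed elements, and we
show that no~$k$ is counted five times. The whole argument is in
Sections~\ref{sec:count} and~\ref{sec:finish}.

For completeness, we also derive the usual corollaries and give a short form
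of Fox's proof of the sequential access theorem.

\subsection{A Note on Earlier Proofs}

Fox telescopes the rank changes on each side of the searched element. Certain
``stubborn'' elements are left unpaid. He counts them by an induction on a
second, one-sided notion of size, and then assembles the boundary terms in
three cases.

Chalermsook, Goswami, Kozma, Mehlhorn, and Saranurak found two shorter
arguments. The first derives the access lemma from a general lemma on
subtree-disjoint sets~\cite{Tick}. That lemma is proved by grouping the
elements on each side into dyadic classes, separating heavy elements from light
ones, and telescoping a product of ratios. The second is the simplest earlier
argument that we know~\cite[Appendix~E]{Landscape}. It is stated for static
optimality, with a potential defined by a reference tree. It lists the accessed
elements $x_0,x_1,\dots$ on one side, derives an inequality between the
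potentials of $x_j$, $x_{j+2}$, and~$x_{j+3}$, and sums these shifted
inequalities along the list, leaving the terms at its ends to be bounded.

From the second argument we take the observation that accessed elements two
apart receive disjoint neighborhoods. The use of two disjoint sets to force a
higher rank goes back to Sleator and Tarjan. A related count, which sets aside
the two outermost accessed elements of a fixed key interval, appears
in~\cite{GG,GPSW}. To our knowledge, the new steps here are to count one rank
level at a time and to bound that count by Lemma~\ref{lem:four}. One count then
pays for the accesses and for the rank increases together. The division into
sides, the telescoping sums, and their boundary terms all disappear.

\section{Two Models of BSTs}

\subsection{The Arboral Model}

We follow Demaine et~al.~\cite{DHIKP}. The keys, or \emph{elements}, are
$[n]=\{1,\dots,n\}$, and the searches are $S=\langle s_1,\dots,s_m\rangle$. An
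algorithm begins with a BST~$T_0$. In search~$i$ it \emph{accesses} a connected
set of nodes of~$T_{i-1}$ that includes the root and~$s_i$, and it rearranges
those nodes to form~$T_i$. Each accessed node costs one unit.

\subsection{The Geometric Model}

Record an access to~$x$ in search~$i$ by the point~$(x,i)$. A point set is
\emph{arborally satisfied} if, whenever two of its points differ in both
coordinates, the closed axis-parallel rectangle that they span contains a third
point of the set. The point sets that record BST executions of~$S$ are exactly
the arborally satisfied supersets of $\{(s_i,i):1\le i\le m\}$~\cite{DHIKP}.

\section{\GreedyFuture}
\label{sec:greedy}

\GreedyFuture accesses only the search path and rebuilds it from the top. If
the next key to be searched is on the path, that key becomes the root.
Otherwise its predecessor on the path becomes the root, and its successor on
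the path becomes the root's right child; if only one of them exists, that one
becomes the root. The path nodes larger than those just placed are arranged
recursively, using only the future searches larger than those just placed. The
smaller path nodes are treated in the same way. When no relevant search
remains, any arrangement will do.

The geometric form of the algorithm is called \GreedyASS. Let~$\rho(x,i)$ be
the last time up to~$i$ at which~$x$ was accessed. We allow arbitrary initial
values $\rho(x,0)\le 0$, viewed as initial points. At time~$i$, \GreedyASS
accesses~$s_i$ and every~$x\ne s_i$ for which the rectangle spanned by
$(s_i,i)$ and $(x,\rho(x,i-1))$ contains no other point from before time~$i$.

We restate this rule using Fox's neighborhoods. The \emph{neighborhood}
$\Gamma(x,i)$ is the largest interval of~$[n]$ that contains~$x$ and in which
every element $y\ne x$ has $\rho(y,i)<\rho(x,i)$. The rule says precisely that
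\begin{equation}
  \label{eq:rule}
  x\text{ is accessed at time }i
  \quad\Longleftrightarrow\quad
  s_i\in\Gamma(x,i-1).
\end{equation}
Write~$A_i$ for the set of elements accessed at time~$i$.

If $\rho(x,0)$ is the negated depth of~$x$ in~$T_0$, then~$A_i$ is the $i$th
search path of \GreedyFuture started from~$T_0$; see~\cite{DHIKP}
and~\cite[Proposition~A.2]{Lew2}. Setting every $\rho(x,0)=0$ gives the same
accesses as having no initial points. This \emph{empty start} is Fox's
geometric setting, and it corresponds to a suitably chosen~$T_0$. These facts
serve only to translate bounds between the models. Our proof of the access
lemma works directly from~(\ref{eq:rule}).

\section{The Access Lemma and its Corollaries}

\subsection{Ranks and Potential}

The following definitions are Fox's. Give each element~$x$ a real weight
$w(x)>0$. Write $w(I)$ for the total weight of a set~$I$, and put $W=w([n])$.
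With $\lg=\log_2$, the \emph{rank} of~$x$ and the \emph{potential} at time~$i$
are
\[
  r(x,i)=\Floor{\lg w(\Gamma(x,i))},
  \qquad
  \Phi(i)=\sum_{x\in[n]}r(x,i).
\]
The \emph{amortized cost} of search~$i$ is $|A_i|+\Phi(i)-\Phi(i-1)$.

\begin{lemma}[Access Lemma]
  \label{lem:access}
  Search~$i$ has amortized cost at most
  \[
    4+4\Floor{\lg W}-4r(s_i,i-1).
  \]
\end{lemma}

Since no rank exceeds $\Floor{\lg W}$, this implies Fox's bound of
$5+6\Floor{\lg W}-6r(s_i,i-1)$.

\subsection{Standard Consequences}

We first record what the lemma gives, using the weights of Sleator and
Tarjan~\cite{ST}. With unit weights we have $0\le\Phi\le n\lg n$, so summing
the lemma over all searches proves the following.

\begin{corollary}[Balance]
  From any start, the total cost is $O((m+n)\log n)$.
\end{corollary}

\begin{corollary}[Static Optimality, Static Finger, Working Set]
  From the empty start, the total cost satisfies each of these bounds:
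  \begin{enumerate}
  \item $O\bigl(m+\sum_x t(x)\log(m/t(x))\bigr)$, if each~$x$ is searched
    $t(x)\ge1$ times;
  \item $O\bigl(m+\sum_i\log(|s_i-f|+1)\bigr)$, for any fixed element~$f$;
  \item $O\bigl(m+\sum_i\log(d(i)+1)\bigr)$, where $d(i)$ counts the distinct
    elements searched since the previous search for~$s_i$, and $d(i)=i-1$ if
    there was no such search.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Initially all neighborhoods are singletons, so the potential has its least
  possible value, $\sum_x\Floor{\lg w(x)}$. The total cost is therefore at most
  $\sum_i\bigl(8+4\lg(W/w(s_i))\bigr)$. Take $w(x)=t(x)$ for the first bound
  and $w(x)=(|x-f|+1)^{-2}$ for the second.

  For the third, list the elements in order of first appearance in~$S$, with
  unsearched elements last, and move~$s_i$ to the front after search~$i$. Give
  the element currently in position~$j$ weight~$j^{-2}$. Then $W<2$, and
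  $w(s_i)\ge(d(i)+1)^{-2}$ during search~$i$. The move increases only the
  weight of~$s_i$, which at time~$i$ lies in no neighborhood but its own. So
  the move raises the potential by at most $O(1+\log(d(i)+1))$. As the weights
  are only permuted, the final potential is still at least the initial one.
  \qed
\end{proof}

\subsection{Counting at One Level}
\label{sec:count}

Fix a search~$i$, and put $s=s_i$ and $A=A_i$. Write $\rho,\Gamma,r$ for the
values at time~$i-1$ and $\Gamma',r'$ for those at time~$i$. Say that an element
$x\in A$ \emph{spans} the integer~$k$ if $r(x)\le k\le r'(x)$. Below, $(a,c)$
denotes the set of elements strictly between~$a$ and~$c$.

\begin{lemma}
  \label{lem:four}
  Each integer is spanned by at most four elements of~$A$.
\end{lemma}
\begin{proof}
  Suppose that $a<b<c<d<e$ all span~$k$. After the search these five elements
  have the same last access time, so $\Gamma'(b)\subseteq(a,c)$ and
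  $\Gamma'(d)\subseteq(c,e)$. These two disjoint neighborhoods each weigh at
  least~$2^k$, so $(a,e)$ weighs at least~$2^{k+1}$. By symmetry, assume
  $\rho(a)\le\rho(e)$. The intervals $\Gamma(a)$ and $\Gamma(e)$ both
  contain~$s$ by~(\ref{eq:rule}), so together they cover~$(a,e)$. Hence every
  $y\in(a,e)$ has $\rho(y)<\rho(e)$, which means that
  $(a,e)\subseteq\Gamma(e)$. Thus $r(e)\ge k+1$, a contradiction.
  \qed
\end{proof}

\subsection{Summing over the Levels}
\label{sec:finish}

\begin{proof}[of Lemma~\ref{lem:access}]
  An element outside~$A$ keeps its last access time, and no last access time
  decreases, so its neighborhood and rank cannot grow. The amortized cost is
  therefore at most
  \begin{equation}
    \label{eq:count}
    \sum_{x\in A}\bigl(1+r'(x)-r(x)\bigr)
    \;\le\;\sum_{x\in A}\bigl|\{k: x\text{ spans }k\}\bigr|
    \;=\;\sum_{k\in\mathbb{Z}}\bigl|\{x\in A: x\text{ spans }k\}\bigr|.
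  \end{equation}
  If $x\in A\setminus\{s\}$, then $s\in\Gamma(x)$, and every~$y$ in the
  interval $\Gamma(s)$ has $\rho(y)\le\rho(s)<\rho(x)$. So
  $\Gamma(s)\subseteq\Gamma(x)$ and $r(s)\le r(x)$. It follows that only
  integers~$k$ with $r(s)\le k\le\Floor{\lg W}$ are spanned at all. By
  Lemma~\ref{lem:four}, the last sum in~(\ref{eq:count}) is at most
  $4\bigl(\Floor{\lg W}-r(s)+1\bigr)$.
  \qed
\end{proof}

\section{The Sequential Access Theorem}

Fox's other result is independent of the access lemma and is proved in the
arboral model. The idea below is his. Organizing it around one invariant
shortens the proof and reduces his bound of $4n-2$. The \emph{right spine} of a
BST is the path from its root to its largest node.

\begin{theorem}[Sequential Access Theorem]
  From any initial tree, \GreedyFuture serves $\langle1,2,\dots,n\rangle$ at
  cost at most $3n-2$.
\end{theorem}
\begin{proof}
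  We claim that for $1\le i<n$, the root of~$T_i$ is~$i$ or~$i+1$, and every
  node larger than~$i$ that has been accessed so far is on the right spine
  of~$T_i$.

  Consider how the $i$th search path is rebuilt. Either $i+1$ becomes the root,
  or~$i$ does and the least larger path node, if any, becomes its right child.
  Once a node $y>i$ is placed, the first future search larger than~$y$ is~$y+1$.
  So the least path node larger than~$y$, if any, becomes the right child
  of~$y$. Thus all path nodes larger than~$i$ land on the right spine.
  Right-spine nodes off the path stay on the right spine, since their subtree
  remains attached to the right of the largest path node. The claim follows by
  induction.

  By the claim, search $i+1$ either stops at the root, or steps right from the
  root~$i$ and then only left. It meets at most two right-spine nodes. Its
  other nodes are larger than~$i$ and off the spine, so they are being accessed
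  for the first time. In all, there are~$n$ first accesses and at most $2(n-1)$
  others.
  \qed
\end{proof}

\section{Closing Remarks}

The same proof covers the potentials used by Chalermsook et~al. For unrounded
logarithms, as in~\cite{Tick}, multiply all weights by~$2^\theta$ and average
Lemma~\ref{lem:access} over $\theta\in[0,1]$. Since
$\int_0^1\Floor{t+\theta}\,d\theta=t$, the lemma remains true with every floor
removed.

For a reference BST, as in~\cite{Landscape}, let the rank of an interval be the
negated minimum depth of its keys, with the root at depth~$0$. We used only that
rank is monotone under inclusion, and that an interval containing two disjoint
intervals of rank at least~$k$ has rank at least $k+1$. Here the second
property follows by taking a lowest common ancestor. So the amortized cost of a
search is at most four times its cost in the reference tree. We do not know the
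least constant that can replace four in this statement.

\end{document}
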